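\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\optLP}{\mathsf{OPT_{LP}}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\mathcal{V}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Hyp}{\mathcal{H}}

\title{Online Fractional Matching on 3-Uniform Hypergraphs:\\ A Short Proof of the Optimal Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borst, Kashaev and Koh (IPCO 2025) showed that the best competitive ratio for online fractional matching on $3$-uniform hypergraphs under vertex arrivals is $(e-1)/(e+1)$. Most of their proof is devoted to the upper bound, which uses an intricate adaptive instance and two reductions to a restricted class of algorithms.

We give a short, self-contained proof of their theorem. Our hard instance is a triangular grid whose shape is fixed in advance. Its analysis applies directly to every algorithm, and consists of one linear inequality for each row, column and cell of the grid.
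\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani and Vazirani~\cite{KVV}, the nodes on one side of a graph arrive one by one, and each has to be matched on arrival or never. The optimal competitive ratio is $1-1/e$. The same ratio is optimal for the fractional problem, where it is attained by water-filling~\cite{KP}. If edges arrive instead of nodes, then Gamlath, Kapralov, Maggiori, Svensson and Wajc~\cite{GKMSW} showed that even a fractional algorithm cannot beat $1/2$.

\subsection{Online hypergraph matching}

Both models are contained in online matching on $3$-uniform hypergraphs. Here an arriving node offers a list of \emph{pairs} of offline nodes, and it can be matched to one of these pairs. Edge arrivals correspond to lists of length one. Bipartite vertex arrivals correspond to lists drawn from a fixed family of disjoint pairs. Borst, Kashaev and Koh~\cite{BKK} proved that the fractional problem is strictly harder than both special cases, and determined its ratio.

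\begin{theorem}[\cite{BKK}]\label{thm:main}
Let $\rho:=(e-1)/(e+1)$. Online fractional matching on $3$-uniform hypergraphs admits a deterministic $\rho$-competitive algorithm. No algorithm, deterministic or randomized, is $\alpha$-competitive for any $\alpha>\rho$.
\end{theorem}

\subsection{Our contributions}

We give a new proof of Theorem~\ref{thm:main}. The main simplification is in the upper bound.

The adversary of~\cite{BKK} builds a sequence of matchings on the offline nodes, using an exponential threshold on the loads to decide which nodes stay in play. It sorts each matching into buckets by load, and runs the instance of~\cite{KVV} on every bucket. The last phase is controlled by comparing the loads with a binomial distribution function. This analysis is for algorithms that are symmetric and approximately respect the threshold, and two further reductions extend it to all algorithms.

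Our proof needs none of these steps. We take the graph of~\cite{GKMSW} and replace each node by a \emph{block} of offline nodes. Each edge becomes a group of online nodes, which offer all pairs between the two blocks. Edges in a band around the diagonal get a single online node, and each of them shrinks its two blocks by one node. The sizes of all blocks at all times are known in advance, so the algorithm is subject to explicit linear constraints. Adding them up gives the bound $(n-m)/(n+m)$, where blocks shrink from size $n$ to size $m$ and $n/m\approx e$. As in~\cite{BKK}, the instance is tripartite, and the bound holds even against the integral optimum.

The idea of combining the instances of~\cite{KVV} and~\cite{GKMSW} is due to~\cite{BKK}. The multipliers in our Lemma~\ref{lem:cost} are, up to scaling, the dual solution of~\cite{GKMSW}. Discarding a least loaded node is the standard adversary for fractional bipartite matching; see~\cite{Feige,HTW}. What is new is the banded grid of blocks, and the observation that no cell in the band uses up capacity faster than a cell outside it (Lemma~\ref{lem:cells}).

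For the algorithm we claim no new idea. We use the function $e^z/(e+1)$ and the dual solution of~\cite{BKK}, but state water-filling as one convex program per arrival, following Feng and Niazadeh~\cite{FN} (see also the tutorial~\cite{NU}). This removes the continuous process and the case distinction from the analysis.

\subsection{Related work}

For $k$-uniform hypergraphs, the optimal fractional ratio is $\Theta(1/\log k)$ by the work of Buchbinder and Naor~\cite{BN} on online packing. Tr\"obst and Udwani~\cite{TU} gave nearly tight bounds for large $k$ in both the integral and the fractional setting. For edge arrivals in graphs, Wajc~\cite{Wajc} recently matched the order of the second term in the bound of~\cite{GKMSW}. We refer to~\cite{HTW} for a survey of online matching. We know of no earlier proof of the upper bound in Theorem~\ref{thm:main} other than that of~\cite{BKK}.

\subsection{Paper organization}

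Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:algo} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:main}, and can be read independently. Weak LP duality is the only outside result used.

\section{Preliminaries}\label{sec:prelim}

An instance is a finite hypergraph $\Hyp=(V,W,H)$ in which every hyperedge consists of two \emph{offline} nodes from $V$ and one \emph{online} node from $W$. We write $\delta(v)$ for the set of hyperedges containing a node $v$. The set $V$ is known at the start, and the nodes of $W$ arrive one at a time. When $w$ arrives, the algorithm sees $\delta(w)$ and permanently fixes a value $x_h\ge0$ for each $h\in\delta(w)$. The \emph{load} $\ell_v$ of a node $v$ is the total value assigned so far to $\delta(v)$. No load, offline or online, may exceed $1$.

The value of an algorithm $\Alg$ is $\val(\Alg,\Hyp):=\sum_{h\in H}x_h$. Let $\optLP(\Hyp)$ be the largest value of a vector $x\geq 0$ with all loads at most $1$, and let $\opt(\Hyp)\le\optLP(\Hyp)$ be the largest number of disjoint hyperedges. The algorithm is \emph{$\alpha$-competitive} if its (expected) value is at least $\alpha\,\optLP(\Hyp)$ on every instance. By weak duality, for $\alpha>0$ and $y\in\mathbb{R}_{\ge0}^{V\cup W}$,
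\begin{equation}\label{eq:duality}
\sum_{v\in h}y_v\ge\alpha\quad\text{for all }h\in H
\qquad\Longrightarrow\qquad
\sum_{v\in V\cup W}y_v\ge\alpha\,\optLP(\Hyp).
\end{equation}

Given a randomized algorithm, assigning $\mathbb{E}[x_h]$ to each hyperedge $h$ defines a feasible deterministic online algorithm with the same expected value on every instance. It is therefore enough to prove the upper bound for deterministic algorithms, and the instance may depend on their decisions.

\section{Optimal fractional algorithm}\label{sec:algo}

Let $f(z):=e^z/(e+1)$. Then $f'=f$, $f(0)+f(1)=1$ and $1-2f(0)=\rho$.

\paragraph{The algorithm.} Suppose that $w$ arrives when the offline loads are $(\ell_v)_{v\in V}$. Let $P$ be the set of vectors $z\in\mathbb{R}_{\ge0}^{\delta(w)}$ with $\sum_h z_h\le1$, and let $\ell_v(z)$ be the load that $v$ would have after assigning $z$. The algorithm assigns a vector $z^*\in P$ that maximizes the concave function
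\[
g_w(z):=\sum_{h\in\delta(w)}z_h-\sum_{v\in V}\bigl(f(\ell_v(z))-f(\ell_v)\bigr),
\]
breaking ties by any fixed rule.

\begin{theorem}\label{thm:algo}
This algorithm is feasible and $\rho$-competitive.
\end{theorem}

\begin{proof}
Consider the arrival of $w$, and let $\ell'_v:=\ell_v(z^*)$. For $h=\{u,v,w\}$, the partial derivative of $g_w$ at $z^*$ is
\[
\partial_h g_w(z^*)=1-f(\ell'_u)-f(\ell'_v).
\]
If $z^*_h>0$, then this is nonnegative, since otherwise decreasing $z^*_h$ would increase $g_w$. In that case $f(\ell'_u)\le1-f(0)=f(1)$, so $\ell'_u\le1$, and likewise $\ell'_v\le1$. The load of $w$ is at most $1$ because $z^*\in P$. This proves feasibility.

Set $y_w:=g_w(z^*)\ge g_w(0)=0$. For $v\in V$, set $y_v:=f(\bar\ell_v)-f(0)\ge0$, where $\bar\ell_v$ is the final load of $v$. The terms involving $f$ telescope over the arrivals, so the entries of $y$ sum to the value of the algorithm. For every $h=\{u,v,w\}\in\delta(w)$ we have
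\[
y_w=g_w(z^*)-g_w(0)\ \ge\ \langle\nabla g_w(z^*),z^*\rangle\ \ge\ \partial_h g_w(z^*)\ \ge\ 1-f(\bar\ell_u)-f(\bar\ell_v).
\]
The first inequality is concavity. The second is the optimality of $z^*$, tested in the direction of the $h$th unit vector, which lies in $P$. The third holds because loads only grow. Hence $y_u+y_v+y_w\ge1-2f(0)=\rho$, and \eqref{eq:duality} completes the proof.
\end{proof}

\section{Tight upper bound}\label{sec:upper}

Throughout this section, $\Alg$ is an arbitrary deterministic algorithm.

\subsection{Overview of the construction}

The offline nodes are divided into blocks $U_0,U_1,\dots$ and $V_0,V_1,\dots$. In \emph{cell} $(i,j)$, online nodes offer all pairs between $U_i$ and $V_j$. Cells are played in order of $i+j$, and the algorithm does not know when the input stops. A typical block has size $n$ until it reaches the band around the diagonal $i=j$. It loses one node in each of the $n-m$ cells that it plays in the band, and has size $m$ afterwards.

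To see where $\rho$ comes from, suppose that the algorithm takes the one unit on offer in every cell of the band. This raises the average load of a block by $\frac1n+\dots+\frac1{m+1}\approx1$, so the last $m$ nodes of the block are full. After $t$ phases, about $t/2$ blocks on each side have crossed the band, and the algorithm has gained about $(n-m)t/2$. The optimum gains as much from the discarded nodes, and about $mt$ more from the full ones. The ratio is $(n-m)/(n+m)\approx\rho$. We will show that saving capacity for cells outside the band does not help.

\subsection{Constructing the instance}

Fix an integer $m\ge1$, and let $d:=\lceil(e-1)(m+1)/2\rceil$ and $n:=m+2d+1$. Then $e(m+1)\le n<e(m+1)+2$. In particular, $n/m\to e$ as $m\to\infty$, and
\begin{equation}\label{eq:harmonic}
\sum_{r=m+1}^{n}\frac1r\ \ge\ \ln\frac{n+1}{m+1}\ \ge\ 1.
\end{equation}
The block sizes are given by the nonincreasing function
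\[
s(q):=\begin{cases}
n & \text{if } q<-d,\\
n-d-q & \text{if } -d\le q\le d,\\
m & \text{if } q>d,
\end{cases}
\qquad q\in\mathbb{Z}.
\]
Note that $s(q+1)=s(q)-1$ if $|q|\le d$, and $s(q+1)=s(q)$ otherwise.

Fix an even integer $T>2d+1$. The offline nodes form disjoint blocks $U_0,\dots,U_{T-1}$ and $V_0,\dots,V_{T-1}$ with $|U_i|=|V_i|=s(-i)$. Initially, all of them are \emph{active}. A \emph{cell} is a pair $(i,j)$ of nonnegative integers with $i+j<T$. It is \emph{central} if $|i-j|\le d$, and \emph{outer} otherwise.

For $t=1,\dots,T$, \emph{phase $t$} plays the $t$ cells with $i+j=t-1$, in order of increasing $i$. Every online node $w$ that arrives in cell $(i,j)$ has the hyperedges
\[
\{u,v,w\}\qquad\text{for all active }u\in U_i\text{ and all active }v\in V_j.
\]
\begin{itemize}
\item In a central cell, one online node arrives. After $\Alg$ has responded, we \emph{retire} a least loaded active node of $U_i$ and a least loaded active node of $V_j$. Retired nodes are never active again.
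\item In an outer cell, $m$ online nodes arrive, and no node is retired.
\end{itemize}

The block $U_i$ plays the cells $(i,0),(i,1),\dots$ in this order, and $V_j$ plays $(0,j),(1,j),\dots$. By induction along its row or column,
\begin{equation}\label{eq:sizes}
\text{when cell $(i,j)$ begins, $U_i$ has $s(j-i)$ active nodes and $V_j$ has $s(i-j)$.}
\end{equation}
Figure~\ref{fig:grid} shows an example.

\begin{figure}[ht]
\[
\begin{array}{c|cccccc}
 & V_0 & V_1 & V_2 & V_3 & V_4 & V_5\\ \hline
U_0 & \mathbf{4,4} & \mathbf{3,5} & \mathbf{2,6} & 1,6 & 1,6 & 1,6\\
U_1 & \mathbf{5,3} & \mathbf{4,4} & \mathbf{3,5} & \mathbf{2,6} & 1,6 & \\
U_2 & \mathbf{6,2} & \mathbf{5,3} & \mathbf{4,4} & \mathbf{3,5} & & \\
U_3 & 6,1 & \mathbf{6,2} & \mathbf{5,3} & & & \\
U_4 & 6,1 & 6,1 & & & & \\
U_5 & 6,1 & & & & &
\end{array}
\]
\caption{The grid for $m=1$, $d=2$, $n=6$ and $T=6$. Cell $(i,j)$ shows the numbers of active nodes in $U_i$ and $V_j$ when it begins. Central cells are in bold, and each antidiagonal is a phase.}
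\label{fig:grid}
\end{figure}

Let $\Hyp_t$ be the instance that has all the offline nodes and stops after phase $t$. Let $x_{ij}$ be the total value that $\Alg$ assigns in cell $(i,j)$. Since $\Alg$ is online, $\val(\Alg,\Hyp_t)=\sum_{i+j<t}x_{ij}$.

For $|q|\le d$, let $N_q(t)$ be the number of cells with $j-i=q$ in the first $t$ phases. These cells correspond to the integers $r=\min(i,j)\ge0$ with $2r<t-|q|$, so
\begin{equation}\label{eq:count}
\frac{t-d}{2}\ \le\ N_q(t)\ \le\ \frac{t+1}{2}.
\end{equation}

\subsection{Bound for the optimum}

\begin{lemma}\label{lem:opt}
For $1\le t\le T$, we have $\opt(\Hyp_t)\ge\frac{n+m}{2}\,(t-d-1)$.
\end{lemma}

\begin{proof}
For each central cell in the first $t$ phases, match its online node to the two nodes that it retires. For each outer cell of phase $t$, match its $m$ online nodes to $m$ disjoint pairs of active nodes, which exist by \eqref{eq:sizes}. All these hyperedges are disjoint, because a node is retired at most once and a block plays at most one cell in phase $t$.

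By \eqref{eq:count}, there are at least $(2d+1)(t-d)/2$ central cells in the first $t$ phases. Within phase $t$, the differences $j-i$ are distinct and have the same parity, so at most $d+1$ of its $t$ cells are central. As $2d+1=n-m$, the matching has size at least $\frac{n-m}{2}(t-d)+m(t-d-1)$, which gives the claim.
\end{proof}

\subsection{Bound for the algorithm}

By \eqref{eq:sizes}, one unit of value in cell $(i,j)$ raises the average load of the active nodes by $1/s(j-i)$ in $U_i$ and by $1/s(i-j)$ in $V_j$. We therefore define the \emph{cost} of a unit of value on diagonal $q$, and the total cost of the first $t$ phases, as
\[
c(q):=\frac1{s(q)}+\frac1{s(-q)},\qquad\qquad K_t:=\sum_{i+j<t}c(j-i)\,x_{ij}.
\]
Every outer cell has the same cost $C:=\frac1m+\frac1n$ per unit.

The first lemma uses the capacities of the offline nodes to bound the cost.

\begin{lemma}\label{lem:cost}
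We have $\sum_{t=1}^T K_t\le T(T+2)/2$.
\end{lemma}

\begin{proof}
The average load of the active nodes of $U_i$ starts at $0$ and never exceeds $1$. It grows by $x_{ij}/s(j-i)$ in cell $(i,j)$, and retiring a least loaded node does not decrease it. The same reasoning applies to $V_j$. Hence every row $i$ and every column $j$ satisfy
\begin{equation}\label{eq:capacity}
\sum_j\frac{x_{ij}}{s(j-i)}\le1,\qquad\qquad\sum_i\frac{x_{ij}}{s(i-j)}\le1.
\end{equation}
For a cell $(i,j)$ with $q=j-i$, the monotonicity of $s$ gives
\[
\frac{T-2i}{s(q)}+\frac{T-2j}{s(-q)}
=(T-i-j)\,c(q)+q\left(\frac1{s(q)}-\frac1{s(-q)}\right)
\ge(T-i-j)\,c(q).
\]
This cell contributes to exactly $T-i-j$ of the sums $K_1,\dots,K_T$. Therefore,
\begin{align*}
\sum_{t=1}^TK_t
&\le\sum_i(T-2i)\sum_j\frac{x_{ij}}{s(j-i)}+\sum_j(T-2j)\sum_i\frac{x_{ij}}{s(i-j)}\\
&\le2\sum_{i=0}^{T/2-1}(T-2i)=\frac{T(T+2)}{2},
\end{align*}
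where we dropped the nonpositive terms and applied \eqref{eq:capacity} to the others.
\end{proof}

The second lemma uses the capacities of the online nodes to bound the value in terms of the cost.

\begin{lemma}\label{lem:cells}
For $1\le t\le T$, we have
\[
\val(\Alg,\Hyp_t)\ \le\ \frac{n-m}{2}\,(t+1)+\frac{K_t-(t+1)}{C}.
\]
\end{lemma}

\begin{proof}
Central cells are cheaper than outer cells: for $|q|\le d$,
\[
c(q)=\frac{2(n-d)}{(n-d)^2-q^2}\ \le\ c(d)=\frac1{m+1}+\frac1n\ \le\ C.
\]
It follows that every cell $(i,j)$, with $q=j-i$, satisfies
\[
C\,x_{ij}\ \le\ c(q)\,x_{ij}+\bigl(C-c(q)\bigr).
\]
Indeed, an outer cell has $c(q)=C$, and a central cell has $x_{ij}\le1$ because it contains a single online node. Summing over the first $t$ phases and using \eqref{eq:count} gives
\[
C\,\val(\Alg,\Hyp_t)\ \le\ K_t+\frac{t+1}{2}\sum_{q=-d}^{d}\bigl(C-c(q)\bigr).
\]
By \eqref{eq:harmonic}, the last sum is $(n-m)C-2\sum_{r=m+1}^n\frac1r\le(n-m)C-2$. Dividing by $C$ proves the lemma.
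\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Theorem~\ref{thm:algo}. For the second, suppose that $\Alg$ is $\alpha$-competitive with $\alpha>0$. We sum Lemmas~\ref{lem:opt} and~\ref{lem:cells} over $t=1,\dots,T$. By Lemma~\ref{lem:cost}, we have $\sum_tK_t\le T(T+3)/2=\sum_t(t+1)$, so the terms divided by $C$ have a nonpositive sum. Thus
\begin{align*}
\alpha\cdot\frac{n+m}{2}\cdot\frac{T(T-2d-1)}{2}
&\le\alpha\sum_{t=1}^T\opt(\Hyp_t)\\
&\le\sum_{t=1}^T\val(\Alg,\Hyp_t)
\le\frac{n-m}{2}\cdot\frac{T(T+3)}{2}.
\end{align*}
Letting $T\to\infty$ gives $\alpha\le(n-m)/(n+m)$. Letting $m\to\infty$, so that $n/m\to e$, gives $\alpha\le(e-1)/(e+1)$.
\end{proof}

\section{Concluding remarks}

The proof yields two variants with no extra work. First, the upper bound survives an additive constant $\beta$ in the definition of competitiveness, since this adds only $\beta T$ to an inequality whose sides are of order $T^2$. Second, the adversary need not look at the algorithm at all. If it retires uniformly random active nodes, then a retirement preserves the expected average load of a block. So \eqref{eq:capacity} and Lemma~\ref{lem:cost} hold in expectation, and the other two lemmas are unchanged. Stopping after a uniformly random phase then gives one explicit input distribution, for each $m$ and $T$, on which every algorithm obeys the same bound in expectation.

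Our argument does not settle the questions from~\cite{BKK} on integral algorithms and on the exact fractional ratio for $k$-uniform hypergraphs with $k\ge4$. For the latter, it would be interesting to know whether a higher-dimensional grid of shrinking blocks gives a tight instance.

\end{document}
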